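\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\OOO}{\mathcal O}
\newcommand{\HHH}{\mathcal H}
\newcommand{\SSS}{\mathcal S}
\newcommand{\BBB}{\mathcal B}
\newcommand{\wh}{{\circ}}
\newcommand{\bl}{{\bullet}}
\newcommand{\sing}[1]{{\uparrow}^{#1}}
\newcommand{\glob}{\textnormal{glob}}
\newcommand{\loc}{\textnormal{loc}}

\begin{document}
\title[Two-colored noncrossing partitions: a short proof]{A short proof of the classification of categories of two-colored noncrossing partitions}
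\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Categories of two-colored partitions are sets of diagrams which are stable under concatenation and reflection. They encode the unitary easy quantum groups. Tarrago and Weber proved that the noncrossing ones form ten series and two isolated examples. We give a short, self-contained proof of their theorem. It rests on a membership test which holds in all noncrossing categories at once and involves only block sizes, the total color sum, and the color sums between consecutive points of a block. Given this test, the list of categories and their generators follow from a computation with cosets in $\Z$.
\end{abstract}

\maketitle

\section*{Introduction}

Arrange finitely many white and black points in two rows and divide them into blocks. The result is a two-colored partition. It is noncrossing if the blocks can be drawn without intersections, as in the following example, which has an empty upper row, two singletons and one pair.
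\begin{center}
\begin{tikzpicture}[scale=0.6]
\draw (0,0)--(0,0.6);
\draw (2,0)--(2,0.6);
\draw (1,0)--(1,1.1)--(3,1.1)--(3,0);
\foreach \x in {0,1} \draw[fill=white] (\x,0) circle (0.13);
\foreach \x in {2,3} \draw[fill=black] (\x,0) circle (0.13);
\end{tikzpicture}
\end{center}
Such diagrams can be juxtaposed, stacked and reflected, and a category of partitions is a set of diagrams stable under these operations (see Section \ref{SectCategories}).

The interest in these categories comes from compact quantum groups. Using Woronowicz's Tannaka--Krein duality \cite{Wor88}, Banica and Speicher attached a quantum group to every category of uncolored partitions \cite{BS09}. There are seven noncrossing categories in that setting \cite{BS09,Web13}. Tarrago and Weber developed the two-colored theory \cite{TW17} and found all its noncrossing categories \cite[Theorems 7.1 and 7.2]{TW18}.

The purpose of this article is to give a simpler proof of the latter result, which is stated in Section \ref{SectMain}. The original proof divides the categories into four cases according to the sizes of their blocks. In each case it constructs the partitions from explicit generators by an induction designed for that case, and it then treats globally and locally colorized categories separately. We replace all these constructions by one short induction, which refers to no list of generators (Theorem \ref{ThmTest}). The idea is to build the diagram $pp^*$ instead of $p$ itself. This removes the constraint on the total color sum, which the pieces of $p$ need not satisfy. A piece can then be borrowed from any partition in the category which displays the right colors. The theorem shows that a category is determined by a few parameters, so it remains to list their possible values. To prove that certain partitions generate a category, it is then enough to read off their parameters.

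Several ingredients are due to others. The four cases, the parameters, the generators and the gluing argument in Lemma \ref{LemLinks} come from \cite{TW18}. Partitions of the form $qq^*$ are the projective partitions of Freslon and Weber \cite{FW16}. Lemma \ref{LemFactors} is a combinatorial form of Freslon's observations on one-dimensional representations, see \cite[Section 5]{Fre14} and \cite[Section 3.1]{Fre19}. Mang and Weber \cite{MW21a,MW21b} use color sums between consecutive points of a block to study categories with crossings, and the differences of levels in Section \ref{SectNatural} are their color distances. Our contribution is the uniform proof of the membership test and the deduction of the whole classification from it. No result of these articles is used in the proofs.

\section{Categories of two-colored partitions}\label{SectCategories}

\subsection{Partitions}

A \emph{partition} consists of an upper and a lower row of points, each of them white or black, together with a decomposition of the set of all points into \emph{blocks}. Throughout the article, \emph{all partitions are noncrossing}. A block is a \emph{singleton} if it has one point, a \emph{pair} if it has two, and \emph{large} if it has at least three. We identify the colors with signs, $\wh=+1$ and $\bl=-1$, and write $\bar\epsilon=-\epsilon$ for the inverse color.

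A \emph{one-row partition} is a partition without upper points. We regard its points as cyclically ordered, and an \emph{interval} is a sequence of consecutive points. An interval is \emph{full} if it is a union of blocks. It is then a one-row partition in its own right. The \emph{color sum} $c(\cdot)$ of a word of colors, a set of points in a row, or a one-row partition is the sum of the colors occurring in it.

Square brackets indicate a block. Thus $[\wh\bl\wh\bl]$ is a single block of four points, and $[\wh\,u\,\bl]$ is a pair enclosing the one-row partition $u$.

\subsection{Operations and categories}

The \emph{tensor product} $p\otimes q$ is obtained by placing $q$ to the right of $p$. The \emph{composition} $pq$ is defined if the lower row of $q$ is colored like the upper row of $p$. One identifies these two rows, merges the blocks which meet there, and deletes the middle points. The \emph{involution} $p^*$ exchanges the two rows.

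\begin{defn}
A \emph{category} is a set of partitions which is closed under these three operations and contains $[\wh\bl]$, $[\bl\wh]$ and the two \emph{identities}, each of which joins one upper point to one lower point of the same color. The smallest category containing a set $G$ is denoted by $\langle G\rangle$.
\end{defn}

To \emph{apply} a partition to an interval means to compose with it, after padding it with identities on both sides. A \emph{rotation} moves an outermost point of one row to the same end of the other row and inverts its color. This is a composition with $[\wh\bl]$, $[\bl\wh]$ or one of their involutions, suitably padded. Hence categories are closed under rotation, and we may identify a category with the set of its one-row partitions. For these, we use three more operations:
\begin{itemize}
\item \emph{cyclic rotation}, which moves the first point to the end;
\item \emph{reflection} $p\mapsto\tilde p$, which reverses the order and inverts all colors;
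\item \emph{erasing} two neighboring points of inverse colors, which merges their blocks and deletes the two points.
\end{itemize}

\begin{lem}\label{LemOneRow}
A set of one-row partitions is a category if and only if it contains $[\wh\bl]$ and $[\bl\wh]$ and is closed under tensor product, cyclic rotation, reflection and erasing.
\end{lem}
\begin{proof}
The conditions are necessary: a cyclic rotation consists of two rotations, $\tilde p$ is a rotated version of $p^*$, and erasing is an application of $[\wh\bl]^*$ or $[\bl\wh]^*$.

Conversely, let $p'$ arise from an arbitrary partition $p$ by rotating its upper row down on the left. The identities become $[\wh\bl]$ and $[\bl\wh]$, and $(p^*)'$ is the reflection of $p'$. Moreover, $(p\otimes q)'$ arises from $p'$ and $q'$ by cyclic rotations and a tensor product, and $(pq)'$ arises from $q'\otimes p'$ by erasing the two copies of the middle row from the inside out. So the partitions $p$ for which $p'$ is in the given set form a category.
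\end{proof}

Note that every category contains the empty partition. Also, one may insert a one-row partition of the category at any position of another, by applying it to an empty interval.

\subsection{Mirroring an interval}

Let $I$ be an interval of a one-row partition $q$. The \emph{mirror} $M(q,I)$ is the partition which has a copy of the restriction of $q$ to $I$ in each of its two rows, where the two copies of a block are joined exactly if that block of $q$ has a point outside $I$.

\begin{lem}\label{LemMirror}
If $q$ belongs to a category, then so does $M(q,I)$.
\end{lem}
\begin{proof}
Rotate $q$ to a partition $t$ with lower row $I$. Then $M(q,I)=tt^*$.
\end{proof}

\section{The parameters of a category}

From now on, $\CC$ denotes a category.

\subsection{The cases $\OOO$, $\HHH$, $\SSS$ and $\BBB$}

\begin{defn}
We say that $\CC$ \emph{has singletons}, or \emph{has large blocks}, if one of its partitions does. It is in \emph{case} $\OOO$ if it has neither, in case $\HHH$ if it has large blocks but no singletons, in case $\BBB$ if it has singletons but no large blocks, and in case $\SSS$ if it has both.
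\end{defn}

Put $\sigma:=[\wh]\otimes[\bl]$ and $\alpha:=[\wh\bl\wh\bl]$.

\begin{lem}\label{LemCases}
If $\CC$ has singletons, then $\sigma\in\CC$. If $\CC$ has large blocks, then $\alpha\in\CC$.
\end{lem}
\begin{proof}
The mirror of a singleton is a rotated version of $\sigma$. If $x,y$ are consecutive points of a large block, mirror the interval from $x$ to $y$. The copies of $x$ and $y$ then form a block of four points. Rotating the upper row down on the right turns the two copies of $y$ into neighbors of inverse colors. The mirror of these two points is a rotated version of $\alpha$.
\end{proof}

\subsection{The global parameter $k$}

We have $c(p\otimes q)=c(p)+c(q)$ and $c(\tilde p)=-c(p)$. So the color sums of the one-row partitions in $\CC$ form a subgroup $k\Z$ of $\Z$, which defines $k\in\N_0$. Congruence modulo $0$ means equality, and $d\mid k$ means $k\in d\Z$.

\begin{lem}\label{LemWords}
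Let $v$ and $w$ be words of colors with $c(v)\equiv c(w)$ modulo $k$. Then $\CC$ contains a partition with upper row colored by $v$ and lower row colored by $w$.
\end{lem}
\begin{proof}
By rotation, we may assume that $v$ is empty. Choose a one-row partition $q\in\CC$ with $c(q)=c(w)$. Deleting neighbors of inverse colors reduces any word to the unicolored word with the same sum. So we can erase points of $q$ until it is unicolored, and then insert pairs $[\wh\bl]$ and $[\bl\wh]$ until it is colored by $w$.
\end{proof}

\subsection{The local parameters $d$ and $K$}

\begin{defn}
A \emph{link} of a one-row partition is an ordered pair $(x,y)$ of distinct points of one block, such that $y$ is the next point of this block after $x$ in the cyclic order. Its \emph{gap} is the possibly empty interval strictly between $x$ and $y$. Its \emph{type} is $(\epsilon,s,\eta)$, where $\epsilon$ and $\eta$ are the colors of $x$ and $y$, and $s$ is the color sum of the gap. We let $K_{\epsilon\eta}$ be the set of all $s\in\Z$ such that some partition in $\CC$ has a link of type $(\epsilon,s,\eta)$.
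\end{defn}

Gaps are full, because partitions are noncrossing. A singleton has no link, and a pair has two. For instance, the links of the partition drawn in the introduction have the types $(\wh,-1,\bl)$ and $(\bl,1,\wh)$.

\begin{lem}\label{LemLinks}
The sets $K_{\wh\bl}$ and $K_{\bl\wh}$ are subgroups of $\Z$ containing $k$, and $K_{\wh\wh}=-K_{\bl\bl}$. If $K_{\bl\bl}\neq\emptyset$, then the two subgroups coincide and $K_{\bl\bl}$ is a coset of them.
\end{lem}
\begin{proof}
For all colors $\epsilon,\eta,\zeta$ we have
\begin{equation}\label{EqRules}
k\Z\subset K_{\epsilon\bar\epsilon},\qquad
K_{\bar\eta\bar\epsilon}=-K_{\epsilon\eta},\qquad
K_{\epsilon\eta}+K_{\bar\eta\zeta}\subset K_{\epsilon\zeta}.
\end{equation}
For the first rule, insert a partition of $\CC$ into a pair. For the second, use reflection. For the third, rotate two partitions so that one ends with a link $(x,y)$ of type $(\epsilon,s,\eta)$ and the other begins with a link $(y',z)$ of type $(\bar\eta,s',\zeta)$. Form their tensor product and erase $y,y'$. Then $(x,z)$ is a link of type $(\epsilon,s+s',\zeta)$.

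The first sentence of the lemma follows from \eqref{EqRules}. So do the inclusions $K_{\bl\bl}+L\subset K_{\bl\bl}$ and $K_{\bl\bl}-K_{\bl\bl}\subset L$, both for $L=K_{\wh\bl}$ and for $L=K_{\bl\wh}$. They imply the second sentence.
\end{proof}

\begin{defn}
Define $d\in\N_0$ by $K_{\wh\bl}=d\Z$, and put $K:=K_{\bl\bl}$. The \emph{parameters} of $\CC$ are $(X,k,d,K)$, where $X\in\{\OOO,\HHH,\SSS,\BBB\}$ is the case of $\CC$.
\end{defn}

\section{Recovering a category from its links}

\subsection{Factors}

For one-row partitions $u$ and $v$, the partition $vu^*$ has $u$ in its upper row and $v$ in its lower row, with no connection between them.

\begin{defn}
A one-row partition $u$ is a \emph{factor} of $\CC$ if $uu^*\in\CC$.
\end{defn}

\begin{lem}\label{LemFactors}
\leavevmode
\begin{itemize}
\item[(a)] Every full interval of a partition in $\CC$ is a factor.
\item[(b)] If $u$ and $v$ are factors, then so is $u\otimes v$, and so is $fu$ for every $f\in\CC$ composable with $u$.
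\item[(c)] Let $u$ and $v$ be factors with $c(u)\equiv c(v)$ modulo $k$. If $u$ is a full interval of a partition in $\CC$, then replacing it by $v$ yields a partition in $\CC$. In particular, every factor $v$ with $c(v)\in k\Z$ belongs to $\CC$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The mirror of a full interval $u$ is $uu^*$.

(b) We have $(u\otimes v)(u\otimes v)^*=uu^*\otimes vv^*$ and $(fu)(fu)^*=f(uu^*)f^*$.

(c) By Lemma \ref{LemWords}, there is a $t\in\CC$ whose upper row is colored like $u$ and whose lower row is colored like $v$. Then $vu^*=(vv^*)\,t\,(uu^*)\in\CC$. Applying $vu^*$ to the interval $u$ replaces it by $v$. For the last assertion, take $u$ to be empty.
\end{proof}

\subsection{The membership test}

\begin{thm}\label{ThmTest}
A one-row partition $p$ belongs to $\CC$ if and only if
\begin{itemize}
\item[(i)] $c(p)\in k\Z$,
\item[(ii)] $p$ has singletons only if $\CC$ does, and large blocks only if $\CC$ does,
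\item[(iii)] $s\in K_{\epsilon\eta}$ for every link of $p$ of type $(\epsilon,s,\eta)$.
\end{itemize}
\end{thm}
\begin{proof}
The conditions are clearly necessary. Assume that they hold. By (i) and Lemma \ref{LemFactors}(c), it suffices to show that $p$ is a factor. We prove by induction on the length that every nonempty full interval $u$ of $p$ is a factor.

If $u$ is a singleton, then $\sigma\in\CC$ by (ii), and $u$ is a full interval of $\sigma$. If the first and the last point of $u$ lie in different blocks, then $u$ is the tensor product of two shorter full intervals. Lemma \ref{LemFactors} settles both situations. So let
\[
u=x_1\,u_1\,x_2\,u_2\cdots u_{m-1}\,x_m,\qquad m\geq 2,
\]
where $\{x_1,\ldots,x_m\}$ is a block. The gaps $u_i$ are factors by induction. For each $i<m$, condition (iii) provides a partition $q_i\in\CC$ with a link of the same type as $(x_i,x_{i+1})$. By Lemma \ref{LemFactors}(c), we may replace the gap of this link by $u_i$. Then $q_i$ contains a copy of the interval
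\[
v_i:=x_i\,u_i\,x_{i+1},
\]
with $x_i$ and $x_{i+1}$ in the same block.

\emph{Case 1. $\CC$ has no large blocks.} Then $m=2$, and $u=v_1$ is a full interval of $q_1$. Hence it is a factor.

\emph{Case 2. $\CC$ has large blocks.} For a one-row partition $v$ whose first and last points lie in the same block, let $F(v)$ be $vv^*$ with the two copies of this block joined. Note that
\begin{equation}\label{EqOverwrite}
F(v)\,a=v\qquad\textnormal{for every one-row partition $a$ colored like $v$.}
\end{equation}
Indeed, only one block of $F(v)$ meets both rows, so $a$ cannot merge two blocks of the lower row.

We claim that $F(u)\in\CC$. Let $\epsilon$ be the color of $x_{i+1}$. The partition $\alpha\in\CC$ has a rotated version with upper row $\epsilon$ and lower row $\epsilon\,\bar\epsilon\,\epsilon$. Applying it to the point $x_{i+1}$ of $q_i$ adds two points to its block, just after $v_i$. The mirror of $v_i$ in the resulting partition is $F(v_i)$, so $F(v_i)\in\CC$. Now pad each $F(v_i)$ with identities at the points of $u$ outside $v_i$, and compose these $m-1$ partitions. The composition connects all copies of $x_1,\ldots,x_m$, and it equals $u_iu_i^*$ on each gap $u_i$. So it is $F(u)$, which proves the claim.

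Finally, the gap of the link $(x_m,x_1)$ of $p$ has color sum $c(p)-c(u)$. By (iii), some $q\in\CC$ has a gap with the same color sum. The complement $a$ of this gap is a full interval of $q$. Hence it is a factor, and $c(a)=c(q)-c(p)+c(u)\equiv c(u)$ modulo $k$. By Lemma \ref{LemWords}, there is a $t\in\CC$ such that $ta$ is colored like $u$. Then $u=F(u)\,t\,a$ by \eqref{EqOverwrite}, and this is a factor by Lemma \ref{LemFactors}(b).
\end{proof}

\section{The four cases}

\subsection{Determining the parameters}

\begin{defn}\label{DefAdmissible}
A tuple $T=(X,k,d,K)$ with $k,d\in\N_0$ and $d\mid k$ is \emph{admissible} if one of the following holds.
\begin{itemize}
\item $X=\OOO$, and either $k=d=0$, $K=\emptyset$, or $d=2$, $K=2\Z$.
\item $X=\HHH$, and either $k=d=0$, $K=\emptyset$, or $d\neq 1$, $K=d\Z$.
\item $X=\SSS$ and $K=1+d\Z$.
\item $X=\BBB$, and either $K=\emptyset$, or $K=1+r+d\Z$ for an integer $r\in\{0,\frac d2\}$.
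\end{itemize}
We let $\NN(T)$ be the set of all one-row partitions $p$ with $c(p)\in k\Z$, whose block sizes are permitted in case $X$, and whose links of type $(\epsilon,s,\eta)$ satisfy
\[
s\in d\Z\ \textnormal{ if }\epsilon\neq\eta,\qquad
s\in K\ \textnormal{ if }\epsilon=\eta=\bl,\qquad
-s\in K\ \textnormal{ if }\epsilon=\eta=\wh.
\]
\end{defn}

\begin{prop}\label{PropParameters}
The parameters of $\CC$ are admissible, and $K_{\bl\wh}=d\Z$.
\end{prop}
\begin{proof}
By Lemma \ref{LemLinks}, we have $d\mid k$, and if $K\neq\emptyset$, then $K$ is a coset of $d\Z=K_{\bl\wh}$.

\emph{Case $\SSS$.} The singleton $[\wh]$ is a factor. Applying $[\wh][\wh]^*$ to the third point of $\alpha$ disconnects this point and creates a link of type $(\bl,1,\bl)$. So $K=1+d\Z$.

\emph{Cases $\BBB$ and $\OOO$.} Every link belongs to a pair. The types $(\epsilon,s,\eta)$ and $(\eta,s',\epsilon)$ of the two links of a pair satisfy
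\[
s+s'+\epsilon+\eta\in k\Z.
\]
For $\epsilon\neq\eta$, this shows that the groups $K_{\wh\bl}$ and $K_{\bl\wh}$, which both contain $k\Z$, are equal. For $\epsilon=\eta=\bl$, we have $s\equiv s'$ modulo $d$, and hence
\begin{equation}\label{EqPair}
2(s-1)\in d\Z\qquad\textnormal{for all }s\in K.
\end{equation}
This settles case $\BBB$.

\emph{Cases $\HHH$ and $\OOO$.} Suppose that a partition in $\CC$ has a gap with color sum $s\neq0$. Erase points inside the gap until it is unicolored, with $|s|$ points. Being noncrossing, it then contains a block of consecutive points. This block is not a singleton. Thus $|s|\geq2$, and there is a link of type $(\epsilon,0,\epsilon)$, so that $0\in K$.

Consequently, if $0\notin K$, then all gaps have color sum zero. This means $K=\emptyset$, $K_{\wh\bl}=K_{\bl\wh}=\{0\}$ and $k=d=0$. If $0\in K$, then $K=d\Z$, and $d\neq1$ since no gap has color sum $1$. In case $\OOO$, equation \eqref{EqPair} with $s=0$ then gives $d=2$.
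\end{proof}

Together with Theorem \ref{ThmTest} and $K_{\wh\wh}=-K$, this yields:

\begin{cor}\label{CorDetermined}
If $\CC$ has parameters $T$, then $\CC=\NN(T)$.
\end{cor}

\subsection{Description of the natural categories}\label{SectNatural}

We next show that $\NN(T)$ is a category for every admissible $T$. The \emph{level} of a point $x$ of a one-row partition $p$ is
\[
h(x):=c(\textnormal{points to the left of }x)+\tfrac12c(x).
\]
A link $(x,y)$ of type $(\epsilon,s,\eta)$ satisfies
\begin{equation}\label{EqLevel}
h(y)-h(x)\equiv s+\tfrac12(\epsilon+\eta)\quad\textnormal{modulo }c(p).
\end{equation}

\begin{prop}\label{PropNatural}
Let $T=(X,k,d,K)$ be admissible. Then $\NN(T)$ is a category. Moreover, for a one-row partition $p$ with $c(p)\in k\Z$, the condition $p\in\NN(T)$ is equivalent to the following.
\begin{itemize}
\item[(a)] For $X=\HHH$ and $K=d\Z$: every block has color sum in $d\Z$.
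\item[(b)] For $X=\SSS$: the levels in each block are congruent modulo $d$.
\item[(c)] For $X=\BBB$: there are no large blocks, and the difference of the levels in a pair lies in $d\Z$ if the pair is bicolored, and in $R:=K-1$ if it is unicolored.
\end{itemize}
\end{prop}
\begin{proof}
Every gap is a union of blocks, and a block which is not a singleton is the complement of the union of its gaps. Since $d\neq1$ in (a), this proves the first equivalence. The other two follow from \eqref{EqLevel}, using $R=-R$ in (c).

We check the conditions of Lemma \ref{LemOneRow}. All three sets contain $[\wh\bl]$ and $[\bl\wh]$, and the condition $c(p)\in k\Z$ is preserved by all operations. So is condition (a). Tensor product, cyclic rotation and reflection shift the levels within each block by a constant modulo $d$, and they do not change whether two points have the same color. Hence they preserve (b) and (c).

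Neighbors $y,y'$ of inverse colors have the same level, and erasing them changes no other level. So erasing preserves (b). In (c), it creates no large block, and it creates a new pair $\{x,z\}$ only from two distinct pairs $\{x,y\}$ and $\{y',z\}$. The level differences add up, and the new pair is unicolored if and only if exactly one of the old ones is. Since $R+d\Z\subset R$ and $R+R\subset d\Z$, condition (c) is preserved.

The remaining sets are intersections of categories already obtained:
\begin{align*}
\NN(\HHH,0,0,\emptyset)&=\NN(\HHH,0,0,\{0\})\cap\NN(\SSS,0,0,\{1\}),\\
\NN(\OOO,0,0,\emptyset)&=\NN(\HHH,0,0,\{0\})\cap\NN(\BBB,0,0,\emptyset),\\
\NN(\OOO,k,2,2\Z)&=\NN(\HHH,k,2,2\Z)\cap\NN(\BBB,k,2,2\Z).\qedhere
\end{align*}
\end{proof}

\subsection{Partitions realizing the parameters}\label{SectSamples}

Let $\sing{n}$ consist of $n$ white singletons if $n\geq0$, and of $-n$ black singletons if $n<0$. Let $b_n$ be a block of $n$ white points, with $b_0$ the empty partition. The generators used in \cite{TW18} are listed below, with their color sums and the types of their links. Empty partitions have no links, and $\epsilon,\eta$ run through both colors.
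\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|l}
\textnormal{partition}&c&\textnormal{types of links}\\ \hline
\sing{k}&k&\textnormal{none}\\
b_k\quad(k\geq2)&k&(\wh,0,\wh)\\
b_2^{\otimes k/2}\quad(k\geq2\textnormal{ even})&k&(\wh,0,\wh),\ (\wh,k-2,\wh)\\
\sigma=[\wh]\otimes[\bl]&0&\textnormal{none}\\
\alpha=[\wh\bl\wh\bl]&0&(\epsilon,0,\bar\epsilon)\\
\beta:=[\wh\wh\bl\bl]&0&(\epsilon,0,\eta)\\
\gamma:=[\wh\wh]\otimes[\bl\bl]&0&(\epsilon,0,\epsilon),\ (\bl,2,\bl),\ (\wh,-2,\wh)\\
b_d\otimes\tilde b_d\quad(d\geq2)&0&(\epsilon,0,\epsilon),\ (\bl,d,\bl),\ (\wh,-d,\wh)\\
\pi_d:=\sing{d}\otimes[\wh\,\sing{-d}\,\bl]&0&(\wh,-d,\bl),\ (\bl,d,\wh)\\
\rho_r:=\sing{r+1}\otimes[\bl\,\sing{1-r}\,\bl]&0&(\bl,1-r,\bl),\ (\bl,1+r,\bl)
\end{array}
\]
A category is called \emph{globally colorized} if it contains $\gamma$, and \emph{locally colorized} otherwise. By Corollary \ref{CorDetermined}, it is globally colorized if and only if $0,2\in K$.

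\section{Main result: The list of noncrossing categories}\label{SectMain}

\begin{thm}[Tarrago and Weber]\label{ThmMain}
The categories of two-colored noncrossing partitions are exactly those in the following table, where $k,d\in\N_0$ and $d\mid k$. The first five rows give the globally colorized categories, and the other rows give the locally colorized ones.
{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|c|c}
\textnormal{category}&\textnormal{range}&d&K\\ \hline
\OOO_\glob(k)=\langle b_2^{\otimes k/2},\gamma\rangle&k\textnormal{ even}&2&2\Z\\
\HHH_\glob(k)=\langle b_k,\alpha,\gamma\rangle&k\textnormal{ even}&2&2\Z\\
\SSS_\glob(k)=\langle\sing{k},\alpha,\sigma,\gamma\rangle&\textnormal{all }k&1&\Z\\
\BBB_\glob(k)=\langle\sing{k},\sigma,\gamma\rangle&k\textnormal{ even}&2&2\Z\\
\BBB'_\glob(k)=\langle\sing{k},\pi_1,\sigma,\gamma\rangle&\textnormal{all }k&1&\Z\\ \hline
\OOO_\loc=\langle\emptyset\rangle&k=0&0&\emptyset\\
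\HHH'_\loc=\langle\alpha\rangle&k=0&0&\emptyset\\
\HHH_\loc(k,d)=\langle b_k,b_d\otimes\tilde b_d,\beta,\alpha\rangle&k,d\notin\{1,2\}&d&d\Z\\
\SSS_\loc(k,d)=\langle\sing{k},\pi_d,\alpha,\sigma\rangle&k,d\neq1&d&1+d\Z\\
\BBB_\loc(k,d)=\langle\sing{k},\pi_d,\sigma\rangle&\textnormal{all }k,d&d&\emptyset\\
\BBB'_\loc(k,d,0)=\langle\sing{k},\pi_d,\rho_0,\sigma\rangle&k,d\neq1&d&1+d\Z\\
\BBB'_\loc(k,d,\frac d2)=\langle\sing{k},\pi_d,\rho_{d/2},\sigma\rangle&d\geq4\textnormal{ even}&d&1+\frac d2+d\Z
\end{array}
\]
}%
Each of these categories has the indicated parameters $T=(X,k,d,K)$, where $X$ is the letter in its name, and it equals $\NN(T)$. In particular, they are pairwise different.
\end{thm}
\begin{proof}
Comparison with Definition \ref{DefAdmissible} shows that the table lists every admissible tuple exactly once (the restrictions on $k$ follow from those on $d$, since $d\mid k$). The first five rows are those with $0,2\in K$. By Proposition \ref{PropParameters} and Corollary \ref{CorDetermined}, it therefore suffices to prove that the category $\DD$ generated in a row has the parameters $T=(X,k,d,K)$ of that row.

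Let $(X',k',d',K')$ be the parameters of $\DD$. By the table in Section \ref{SectSamples}, the generators lie in $\NN(T)$. This is a category by Proposition \ref{PropNatural}, so $\DD\subset\NN(T)$. Hence $\DD$ has only the block sizes permitted in case $X$, and
\[
k'\Z\subset k\Z,\qquad d'\Z\subset d\Z,\qquad K'\subset K.
\]
The generators include $\sigma$ if $X\in\{\SSS,\BBB\}$ and $\alpha$ if $X\in\{\SSS,\HHH\}$, so $X'=X$. If $k\neq0$, the first generator has color sum $k$, so $k'=k$.

Next, we show $d\in d'\Z$. This is clear if $d=0$ or if $\pi_d$ is a generator. In all other rows we have $0,d\in K'$, which suffices by Lemma \ref{LemLinks}. Indeed, $\gamma$ shows this for $d=2$, and $b_d\otimes\tilde b_d$ shows it for $\HHH_\loc(k,d)$. For $\SSS_\glob(k)$, we get $0\in K'$ from $\gamma$ and $1\in K'$ from Proposition \ref{PropParameters}. Thus $d'=d$.

Finally, if $K\neq\emptyset$, then $X=\SSS$ or one of $\beta,\gamma,\rho_r$ is a generator. So $K'\neq\emptyset$. Now $K'\subset K$ are both cosets of $d\Z$, and hence $K'=K$.
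\end{proof}

\section{Concluding remarks}

\subsection{The uncolored case}

The categories containing $[\wh\wh]$ are those in which colors can be changed at will. By Corollary \ref{CorDetermined}, this happens if and only if $k\in\{1,2\}$ and $0\in K$. The table leaves $\OOO_\glob(2)$, $\HHH_\glob(2)$ and $\BBB_\glob(2)$, together with $\SSS_\glob(k)$ and $\BBB'_\glob(k)$ for $k=1,2$. These are the seven categories of \cite{BS09,Web13}.

\subsection{Using more colors}

The proof of Theorem \ref{ThmTest} uses the fact that there are only two colors in two places: a word of colors is controlled by its sum (Lemma \ref{LemWords}), and one singleton or large block provides singletons or large blocks in every color (Lemma \ref{LemCases}). It would be interesting to find a version of the test for larger sets of colors, as considered in \cite{Fre19}, with products in a noncommutative group in place of color sums.

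\end{document}
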